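\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obv}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{A spectral gap criterion for the Symmetric Nonnegative\\ Inverse Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list $\lambda_1\geq\cdots\geq\lambda_n$ with exactly one positive entry is the spectrum of a nonnegative symmetric matrix if and only if its sum is nonnegative. We extend this theorem of Suleimanova and Fiedler to lists with any number $p$ of positive and $k$ of negative entries. If the gap $\lambda_1-\lambda_2$ exceeds $\min\{p^{1/3},k^{1/2}\}\,|\lambda_n|$ by a power of a logarithm, then the list, with zeros appended, is the spectrum of a nonnegative symmetric matrix if and only if its sum is nonnegative. Up to the logarithm, this threshold is optimal for all $p$ and $k$.

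We also give two criteria which need no additional zeros. One of them requires a Perron eigenvalue of order $n^{1/3}$, which is optimal up to a constant factor. On the same lists, the classical sufficient conditions may require order $n$.
\end{abstract}

\noindent\emph{Keywords:} Nonnegative matrices, Symmetric Nonnegative Inverse Eigenvalue Problem, nonzero spectrum, spectral gap

\noindent\emph{2020 MSC:} 15A18, 15A29, 15B48

\section{Introduction}

A list $\sigma:=(\lambda_1,\ldots,\lambda_n)$ of real numbers, with $\lambda_1\geq\cdots\geq\lambda_n$, is called \emph{symmetrically realisable} if some entrywise nonnegative symmetric matrix has spectrum $\sigma$. The \emph{Symmetric Nonnegative Inverse Eigenvalue Problem} (SNIEP) asks for a description of these lists. One may also allow zeros to be appended to $\sigma$. Without symmetry, that version was solved by Boyle and Handelman \cite{BH}. Johnson, Laffey and Loewy \cite{JLL} showed that their solution fails for symmetric matrices, and no replacement is known.

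The sum of a realisable list is nonnegative. By results of Suleimanova \cite{Sul} and Fiedler \cite{Fiedler}, nothing more is needed if only one entry is positive. Many extensions of this fact have been found, notably by Soules \cite{Soules} and by Borobia, Moro and Soto \cite{BMS}. Ellard and \v{S}migoc \cite{ES} showed that essentially all of them describe one set $\mathcal{H}_n$ or a part of it. This raises two questions. How much of the realisable region does $\mathcal{H}_n$ miss when $n$ is large? And how large must the spectral gap be before the trace is the only obstruction?

In this paper, we answer the second question, up to a logarithmic factor, when zeros may be appended. Suppose that $\sigma$ has $p$ positive and $k$ negative entries. We show that a nonnegative sum is sufficient as soon as
\[
	\lambda_1-\lambda_2\geq\min\left\{Cp^{1/3}\log^3p,\ \sqrt{6k\log n}\right\}|\lambda_n|,
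\]
where $C$ is an absolute constant, and that a small multiple of $\min\{p^{1/3},k^{1/2}\}\,|\lambda_n|$ is not enough. For $p=1$, the hypothesis is empty and we recover the theorem of Suleimanova and Fiedler.

We obtain two further results in which the order of the matrix is exactly $n$. Scale $\sigma$ so that $\lambda_2,\ldots,\lambda_n\in[-1,1]$. If $\lambda_1\geq C\sqrt n$, then a nonnegative sum is again sufficient. If the mean of $\lambda_2,\ldots,\lambda_n$ is bounded below by a positive constant, then $\lambda_1$ need only have order $n^{1/3}$, and this order is optimal. There are lists of the latter kind which do not enter $\mathcal{H}_n$ until $\lambda_1>n/10$. In answer to the first question, then, the classical conditions can overestimate the least possible Perron eigenvalue by a factor of order $n^{2/3}$.

Section \ref{sec:Prelim} collects the known results we use. In Section \ref{sec:Codes}, we build nonnegative matrices from sets of vectors with small inner products, and we construct such sets over finite fields. The main theorem and its optimality are proved in Section \ref{sec:Main}. Section \ref{sec:NoZeros} treats realisation without zeros. In Section \ref{sec:Literature}, we compare our results and methods with earlier work and say what remains open.

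\section{Preliminaries and notation}\label{sec:Prelim}

We write $s(\sigma)$ for the sum of $\sigma$, and $x_+:=\max\{x,0\}$. Logarithms are natural unless a base is shown. The \emph{width} of a list is its largest entry minus its smallest. If a sorted list is cut into consecutive blocks, then the widths of the blocks add up to at most the width of the list; we use this repeatedly.

\begin{defin}
	We say that $\sigma$ is \emph{symmetrically realisable with zeros} if it becomes symmetrically realisable when some number of zeros is appended.
\end{defin}

By \cite{JLL}, if $\sigma$ is symmetrically realisable with zeros, then its nonzero entries form the nonzero spectrum of a nonnegative symmetric matrix of order at most $n(n+1)/2$. We therefore do not keep track of the number of zeros.

\begin{ex}\label{ex:Running}
	Let $\sigma_k(\rho)$ consist of $\rho\geq1$, $4k$ copies of $\frac12$ and $k$ copies of $-1$, so that $n=5k+1$. Its sum is positive. The sum of its cubes is $\rho^3-k/2$, so $\sigma_k(\rho)$ is not realisable, with or without zeros, if $\rho<(k/2)^{1/3}$. We return to this list in Sections \ref{sec:NoZeros} and \ref{sec:Literature}.
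\end{ex}

\subsection{Two constructions}

\begin{thm}{\bf\cite{Fiedler}}\label{thm:Fiedler}
	If $\lambda_1\geq0\geq\lambda_2\geq\cdots\geq\lambda_n$ and $s(\sigma)\geq0$, then $\sigma$ is symmetrically realisable.
\end{thm}

\begin{lem}{\bf\cite[Lemma 5]{Smigoc04}}\label{lem:Glue}
	Let $A$ and $B$ be nonnegative symmetric matrices. Suppose that $B$ has spectrum $(c,\nu_2,\ldots,\nu_l)$, where $c$ is its Perron eigenvalue, and that $c$ is a diagonal entry of $A$. Then there is a nonnegative symmetric matrix whose spectrum is that of $A$ together with $\nu_2,\ldots,\nu_l$, and whose diagonal is that of $A$, with $c$ replaced by the diagonal of $B$.
\end{lem}

\subsection{Guo's perturbation}

The symmetric version of Guo's theorem \cite{Guo} was recently proved by \v{S}migoc:

\begin{thm}{\bf\cite[Theorem 1]{Smigoc26}}\label{thm:Guo}
	Let $(\alpha_1,\ldots,\alpha_N)$ be symmetrically realisable, with Perron eigenvalue $\alpha_1$, and let $d_1\geq|d_2|+\cdots+|d_N|$. Then $(\alpha_1+d_1,\ldots,\alpha_N+d_N)$ is symmetrically realisable.
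\end{thm}

We say that a list \emph{dominates} another of the same length if, when both are sorted, each entry of the first is at least the corresponding entry of the second. This holds whenever some ordering of the two lists has that property. By Weyl's inequality, the spectrum of $M+P$ dominates that of $M$ if $M$ is symmetric and $P$ is positive semidefinite. We use Theorem \ref{thm:Guo} only through the following consequence:

\begin{lem}\label{lem:Dominate}
	Let $\tau:=(\tau_1,\ldots,\tau_N)$ be non-increasing. Suppose that $A$ is a nonnegative symmetric matrix whose spectrum dominates $(\tau_2,\tau_2,\tau_3,\ldots,\tau_N)$, and that $\tr A\leq s(\tau)$. Then $\tau$ is symmetrically realisable.
\end{lem}
\begin{proof}
	Let $\alpha_1\geq\cdots\geq\alpha_N$ be the eigenvalues of $A$ and put $d_i:=\tau_i-\alpha_i$. Then $d_i\leq0$ for $i\geq2$ and $\sum_id_i\geq0$, so Theorem \ref{thm:Guo} applies.
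\end{proof}

\subsection{Character sums}\label{sec:Sums}

Throughout, $q$ is a power of $2$, $\F$ is the field with $q$ elements and $\K$ is its quadratic extension. For $t\in\F$, put $\psi(t):=(-1)^{\mathrm{Tr}(t)}$, where $\mathrm{Tr}$ is the trace to $\F_2$. Then $\psi(t^2)=\psi(t)$, and the additive characters of $\F$ are the maps $t\mapsto\psi(zt)$, $z\in\F$.

We regard $\K$ as a plane over $\F$. It has $q+1$ one-dimensional subspaces, which we call \emph{lines}. The norm $Q(x):=x^{q+1}$ is a quadratic form on $\K$, and it takes each nonzero value in $\F$ exactly $q+1$ times. Its polar form $B(x,u):=Q(x+u)+Q(x)+Q(u)$ is nondegenerate. The next lemma is standard.

\begin{lem}\label{lem:Sums}
	Let $\kappa\in\F$ and $u\in\K$ be not both zero, and put $g(x):=\psi(\kappa Q(x)+B(x,u))$.
	\begin{enumerate}[\upshape(i)]
		\item The sum of $g$ over $\K$ is $-q\,\psi(Q(u)/\kappa)$ if $\kappa\neq0$, and is $0$ if $\kappa=0$.
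		\item The sum of $g$ over any line is $0$ or $q$, and it is $q$ for at most two lines.
	\end{enumerate}
\end{lem}
\begin{proof}
	For $\kappa\neq0$, we have $\kappa Q(x)+B(x,u)=\kappa Q(x+u/\kappa)+Q(u)/\kappa$ and $\sum_x\psi(\kappa Q(x))=1-(q+1)=-q$. For $\kappa=0$, $g$ is a nontrivial character. This gives (i).

	For $t\in\F$, we have $g(tx)=\psi(t^2Q'(x))$, where $Q'(x):=\kappa Q(x)+B(x,u)^2$. Hence the sum over the line through $x$ is $q$ if $Q'(x)=0$, and is $0$ otherwise. The quadratic form $Q'$ is nonzero, since its polar form is $\kappa B$, and since $u\neq0$ if $\kappa=0$. It therefore vanishes on at most two lines.
\end{proof}

\section{A coding approach to the SNIEP}\label{sec:Codes}

We will write a realising matrix as a nonnegative matrix of simple form minus a Gram matrix. The Gram matrix supplies the negative eigenvalues. The following definition lists the properties we need from its vectors.

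\begin{defin}\label{def:Code}
	Let $b:=(b_1,\ldots,b_k)$ be nonnegative with sum $T$, let $\omega:=(\omega_1,\ldots,\omega_m)$ be a probability vector and let $\gamma\geq0$. A \emph{$(b,\omega,\gamma)$-code} consists of a random vector $Y_i$ in $\R^k$, taking finitely many values, for each $i$ with $\omega_i>0$, such that
	\begin{enumerate}[(C1)]
		\item every value of $Y_i$ has squared length $T$;
		\item $\E Y_i=0$;
		\item $\sum_i\omega_i\,\E Y_iY_i^T=\diag(b)$;
		\item $\langle y,y'\rangle\leq\gamma$ whenever $y$ is a value of $Y_i$, $y'$ is a value of $Y_j$ and $i\neq j$.
	\end{enumerate}
	The \emph{trivial code} has $Y_i=0$, $b=0$ and $\gamma=0$.
\end{defin}

\begin{lem}\label{lem:Matrix}
	Suppose that there is a $(b,\omega,\gamma)$-code with $\gamma\leq T$, and let $c_1,\ldots,c_m\geq0$. Then there is a nonnegative symmetric matrix with diagonal $(c_1,\ldots,c_m,0,\ldots,0)$, whose spectrum dominates the list formed by
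	\begin{equation}\label{eq:CodeSpectrum}
		(T-\gamma)\omega_i+c_i\quad(1\leq i\leq m),\qquad -b_j\quad(1\leq j\leq k)
	\end{equation}
	and a number of zeros, which may be taken as large as we please.
\end{lem}
\begin{proof}
	Index the rows by $1,\ldots,m$, by the pairs $(i,y)$ with $y$ a value of $Y_i$, and by any sufficiently large number of further symbols. Put $w_{i,y}:=\omega_i\Pr(Y_i=y)$. Define vectors $v,x_1,\ldots,x_m$ and a matrix $Z$ with $k$ columns as follows, all other entries being zero:
	\begin{itemize}
		\item $v$ has $\sqrt{w_{i,y}}$ in position $(i,y)$;
		\item $x_i$ has $\sqrt{c_i}$ in position $i$ and $\sqrt{(T-\gamma)w_{i,y}}$ in position $(i,y)$;
		\item row $(i,y)$ of $Z$ is $\sqrt{w_{i,y}}\,y^T$.
	\end{itemize}
	Let
	\[
		A:=\gamma vv^T+\sum_{i=1}^mx_ix_i^T-ZZ^T.
	\]
	The entry of $A$ in row $(i,y)$ and column $(j,y')$ is
	\[
		\sqrt{w_{i,y}w_{j,y'}}\,\big(\gamma+(T-\gamma)\delta_{ij}-\langle y,y'\rangle\big).
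	\]
	This is nonnegative, by (C4) if $i\neq j$ and by (C1) if $i=j$, and it vanishes on the diagonal. The other entries are clearly nonnegative, and the $(i,i)$ entry is $c_i$.

	The $x_i$ have disjoint supports and squared lengths $(T-\gamma)\omega_i+c_i$. By (C2), $Z^Tx_i=0$, and by (C3), $Z^TZ=\diag(b)$. Hence the spectrum of $A-\gamma vv^T$ consists of (\ref{eq:CodeSpectrum}) and zeros.
\end{proof}

Codes may be combined in three ways:

\begin{obv}\label{obv:Operations}
	\begin{enumerate}[\upshape(i)]
		\item Multiplying the vectors of a $(b,\omega,\gamma)$-code by $\sqrt\beta$ gives a $(\beta b,\omega,\beta\gamma)$-code.
		\item Given a $(b,\omega,\gamma)$-code and a $(b',\omega,\gamma')$-code, take $Y_i$ and $Y_i'$ independent. The vectors $(Y_i,Y_i')$ form a $((b,b'),\omega,\gamma+\gamma')$-code.
		\item Partition the indices of a $(b,\omega,\gamma)$-code into groups. Replace the $Y_i$ in each group by their mixture, with weights proportional to the $\omega_i$. This gives a $(b,\omega',\gamma)$-code, where $\omega'$ lists the total weights of the groups.
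	\end{enumerate}
\end{obv}

In (ii), the off-diagonal blocks in (C3) vanish by independence and (C2). The rest is immediate.

Our aim is to make $\gamma$ small for arbitrary $b$ and $\omega$. A random choice of signs gives a first bound.

\begin{lem}\label{lem:Random}
	For every $b\in[0,1]^k$ and every probability vector $\omega$ of length $p$, there is a $(b,\omega,\gamma)$-code with $\gamma=\sqrt{6k\log(p+k)}$.
\end{lem}
\begin{proof}
	Take the Sylvester Hadamard matrix whose order lies in $(k,2k]$, and keep $k$ of its nonconstant columns. Let $W$ be a uniformly random row. For fixed signs $\xi_{ij}$, the vectors $Y_i:=(\sqrt{b_j}\,\xi_{ij}W_j)_{j=1}^k$ satisfy (C1)--(C3).

	The entrywise product of two rows is a row. Hence (C4) consists of at most $2k\binom p2<(p+k)^3$ inequalities of the form $\sum_jb_j\xi_{ij}\xi_{i'j}W_j\leq\gamma$, with $i\neq i'$. Choose the $\xi_{ij}$ independently and uniformly. By Hoeffding's inequality, each of these fails with probability at most $e^{-\gamma^2/2k}=(p+k)^{-3}$, so some choice satisfies them all.
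\end{proof}

To pass from a square root to a cube root, we use Lemma \ref{lem:Sums}. The minus sign in that lemma turns a lower bound on a Fourier transform into an upper bound on inner products. We are thus led to the following notion.

\begin{defin}
	A list of $2^r-1$ numbers in $[0,1]$ is \emph{admissible} if its entries can be arranged as the values of a function $f$ on $\F_2^r\setminus\{0\}$, in such a way that
	\[
		\sum_{c\neq0}f(c)\chi(c)\geq-2
	\]
	for every character $\chi$ of $\F_2^r$.
\end{defin}

A constant list of length $2^r-1$ is admissible. The next lemma, which is the key to handling arbitrary spectra, says that every list is a union of a few admissible ones. The idea is that a list either has many nearly equal entries, or has enough gaps to outweigh the variation between them.

\begin{lem}\label{lem:Admissible}
	Let $\ell\geq1$ be an integer. Every list of at most $2^\ell$ numbers in $[0,1]$ can be partitioned into at most $16\ell^3$ admissible lists.
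\end{lem}
\begin{proof}
	We claim that every such list, of length $K\geq1$, has an admissible sublist of length at least $K/(16\ell^2)$. The lemma follows, since after $16\ell^3$ removals, at most $2^\ell e^{-\ell}<1$ entries remain.

	If $K<8\ell^2$, a single entry will do. Otherwise, let $r\geq1$ be the largest integer with $2\ell^2\cdot2^{r+1}\leq K$. Then $r\leq\ell$ and $2^r-1\geq K/(16\ell^2)$. Sort the list in non-increasing order and take $2\ell^2$ consecutive blocks of length $2^{r+1}$. Only nontrivial characters need to be considered.

	\underline{\emph{Case 1:}} Some block has width at most $2^{-\ell}$. Take any $2^r-1$ of its entries, in any arrangement, and write $f=m+e$, where $m\in[0,1]$ is constant and $0\leq e\leq2^{-\ell}$. Then $\sum_{c\neq0}f(c)\chi(c)\geq-m-2^{r-\ell}\geq-2$.

	\underline{\emph{Case 2:}} Every block has width in $(2^{-\ell},1]$. Then for some $w\in\{2^{-1},\ldots,2^{-\ell}\}$, at least $2\ell\geq2r$ blocks have width in $(w,2w]$. Let $\mathcal{B}_1,\ldots,\mathcal{B}_{2r}$ be such blocks, in the order in which they occur. For $t=1,\ldots,r$, cut $\mathcal{B}_{2t}$ into runs of length $2^{t-1}$, and let $S_t$ be the narrowest run. Its width is at most $w2^{t-r-1}$, so the widths of $S_1,\ldots,S_r$ add up to less than $w$.

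	Identify $\F_2^r$ with the integers in $[0,2^r)$ by binary expansion. Let $f$ list the entries of $S_t$, in order, on $[2^{t-1},2^t)$, and put $f(0):=2$. Then $f$ is non-increasing and
	\begin{equation}\label{eq:Gaps}
		f(2^{t-1}-1)-f(2^{t-1})\geq w:\quad t=1,\ldots,r.
	\end{equation}
	For $t=1$ this is clear, and for $t\geq2$ it holds because $\mathcal{B}_{2t-1}$ lies between $S_{t-1}$ and $S_t$.

	Given $\chi$, let $t$ be least with $\chi(2^{t-1})=-1$. On each interval $I_j:=[j2^t,(j+1)2^t)$, the character $\chi$ takes one value on the first half and the opposite value on the second half. By (\ref{eq:Gaps}), $I_0$ contributes at least $2^{t-1}w$ to $\sum_cf(c)\chi(c)$. Every other $I_j$ contributes at least $-2^{t-1}$ times the width of $f(I_j)$. Each of these $I_j$ carries a run inside a single $S_{t'}$, so their widths add up to less than $w$. Hence $\sum_cf(c)\chi(c)\geq0$, and removing the term $f(0)=2$ proves the claim.
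\end{proof}

\begin{lem}\label{lem:Algebraic}
	Let $q\geq32$, $k\leq(q-1)(q^2-1)$ and $b\in[0,1]^k$. Let $\omega=(\omega_{\kappa,u})$ be a probability vector indexed by $\F\times\K$, such that $\omega_{\kappa,u}$ does not depend on $u$. Then there is a $(b',\omega,\gamma)$-code with
	\[
		0\leq b'\leq b,\qquad s(b')\geq s(b)-q,\qquad\gamma=36q\log_2^3q.
	\]
\end{lem}
\begin{proof}
	Pad $b$ with zeros to length $(q-1)(q^2-1)$ and sort it. (The padded coordinates of the code will vanish and may be deleted.) Cut $b$ into runs of length $q-1$, and replace each entry by the smallest entry of its run. This gives $b'$, with $s(b')\geq s(b)-q$. Now group the runs into $q-1$ consecutive blocks of $q+1$ runs each. By Lemma \ref{lem:Admissible}, the blocks can be divided into at most $16\log_2^3q$ families, so that the block minima in each family form an admissible list.

	Fix a family. Index its blocks by the nonzero elements $c$ of an additive subgroup $H\subseteq\F$, in such a way that their minima $f(c)$ satisfy
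	\begin{equation}\label{eq:Fourier}
		\hat f(z):=\sum_{c\in H\setminus\{0\}}f(c)\psi(cz)\geq-2:\quad z\in\F.
	\end{equation}
	Index the entries of block $c$ by $x\in\K\setminus\{0\}$, with one line for each run. They then have the form $f(c)+h(c,x)$, where $h(c,x)$ depends only on $c$ and the line through $x$, and lies between $0$ and the width $\delta_c$ of the block. Let $Y_{\kappa,u}$ be the vector with coordinates
	\[
		Y_{\kappa,u}(c,x):=\sqrt{f(c)+h(c,x)}\ \psi\!\left(\frac{\kappa Q(x)}{c}+B(x,u)+cz\right),
	\]
	where $z$ is uniformly distributed on $\F$. Property (C1) is clear, and (C2) holds because $c\neq0$. For fixed $\kappa$, the functions $(u,z)\mapsto\psi(B(x,u)+cz)$ belonging to different pairs $(c,x)$ are different characters. Their orthogonality gives (C3).

	The inner product of values of two different vectors of the code has the form
	\[
		\sum_{c}\psi(cz)\sum_{x\neq0}\big(f(c)+h(c,x)\big)\,\psi\!\left(\frac{\kappa Q(x)}{c}+B(x,u)\right),\qquad(\kappa,u)\neq(0,0).
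	\]
	By Lemma \ref{lem:Sums}(i), the terms involving $f$ add up to
	\[
		-q\hat f\big(z+Q(u)/\kappa\big)-\hat f(z)\quad\text{if }\kappa\neq0,\qquad-\hat f(z)\quad\text{if }\kappa=0.
	\]
	By (\ref{eq:Fourier}), this is at most $2q+2$. By Lemma \ref{lem:Sums}(ii), the character sum over the nonzero points of a line is $q-1$ for at most two lines and is $-1$ for the others. Hence the terms involving $h$ add up to at most $3q\sum_c\delta_c$.

	Finally, combine the codes of all the families by Observation \ref{obv:Operations}(ii). The widths of all the blocks add up to at most $1$, so (C4) holds with the bound $16(2q+2)\log_2^3q+3q\leq36q\log_2^3q$.
\end{proof}

The weights in Lemma \ref{lem:Algebraic} come in sets of $q^2$ equal numbers. By grouping them, we can nevertheless approximate any probability vector very closely:

\begin{lem}\label{lem:Weights}
	Let $q\geq32$ and let $\pi$ be a probability vector of length $p\leq q^3/16$. Then there is a probability vector $\omega$ as in Lemma \ref{lem:Algebraic} whose entries can be divided into $p$ groups, so that group $i$ has total weight at least $(1-2^{20}q^{-2})\pi_i$.
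\end{lem}
\begin{proof}
	Put $h:=q/16$ and
	\[
		D:=\{1\}\cup\{dh^{-j}:1\leq d\leq h-1,\ 1\leq j\leq5\}.
	\]
	Then $|D|\leq5h$, and every element of $D$ except $h^{-5}$ is a sum of two smaller elements of $D$. Round each $\pi_i$ up to a multiple of $h^{-5}$ and expand it in base $h$. This splits it into at most five \emph{pieces} with values in $D$, which form group $i$.

	Go through the values in $D$ in decreasing order. For each value except the last, split fewer than $q^2$ pieces of that value in two, so that the number left is divisible by $q^2$. For the last value, achieve the same by adding fewer than $q^2$ new pieces to group $1$. There are now at most $5p+5hq^2\leq q^3$ pieces. Add pieces of value zero until there are $q^3$. Every value then occurs a multiple of $q^2$ times, and the total lies between $1$ and $1+(p+q^2)h^{-5}\leq1+2^{20}q^{-2}$. Dividing by the total gives $\omega$.
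\end{proof}

We summarise this section as follows.

\begin{prop}\label{prop:Codes}
	There is an absolute constant $C_0$ with the following property. For $p,k\geq1$, put
	\[
		G(p,k):=\min\left\{C_0(p+k)^{1/3}\log^3(p+k),\ \sqrt{6k\log(p+k)}\right\}.
	\]
	Then for every $b\in[0,1]^k$ and every probability vector $\pi$ of length $p$, there is a $(b',\omega,\gamma)$-code with $0\leq b'\leq b$, $\gamma\leq s(b')$ and
	\begin{equation}\label{eq:Supply}
		(s(b')-\gamma)\,\omega_i\geq(s(b)-G(p,k))\,\pi_i:\quad i=1,\ldots,p.
	\end{equation}
\end{prop}
\begin{proof}
	If $s(b)\leq G(p,k)$, take the trivial code. Assume that $s(b)>G(p,k)$. If the second term attains the minimum, use Lemma \ref{lem:Random} with $\omega=\pi$.

	Otherwise, let $q\geq32$ be the least power of $2$ with $q^3\geq16(p+k)$. Lemmas \ref{lem:Algebraic} and \ref{lem:Weights} and Observation \ref{obv:Operations}(iii) give a code with $\gamma=36q\log_2^3q$, $s(b')\geq s(b)-q$ and $\omega_i\geq(1-2^{20}q^{-2})\pi_i$. Since $q=O((p+k)^{1/3})$, a suitable $C_0$ ensures that $G(p,k)\geq q+\gamma+2^{20}q$. Then $0\leq s(b')-\gamma\leq q^3$, so the left side of (\ref{eq:Supply}) is at least $(s(b)-q-\gamma-2^{20}q)\pi_i$.
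\end{proof}

\section{Main (spectral gap) result}\label{sec:Main}

\begin{thm}\label{thm:Main}
	There is an absolute constant $C$ with the following property. Let $\sigma:=(\lambda_1,\ldots,\lambda_n)$ be non-increasing, with $p\geq1$ positive and $k\geq1$ negative entries, and suppose that
	\begin{equation}\label{eq:Gap}
		\lambda_1-\lambda_2\geq\min\left\{Cp^{1/3}\log^3p,\ \sqrt{6k\log n}\right\}|\lambda_n|.
	\end{equation}
	Then $\sigma$ is symmetrically realisable with zeros if and only if $s(\sigma)\geq0$.
\end{thm}
\begin{proof}
	Necessity is clear, so let $s(\sigma)\geq0$. By Theorem \ref{thm:Fiedler}, we may assume that $p\geq2$. Scale $\sigma$ so that $\lambda_n=-1$, and put
	\[
		\Gamma:=\lambda_1-\lambda_2,\qquad(a_1,a_2,\ldots,a_p):=(\lambda_2,\lambda_2,\lambda_3,\ldots,\lambda_p).
	\]
	In Part 1, we set aside negative entries that can be handled by Theorem \ref{thm:Fiedler}. In Part 2, we choose a code for the others. In Part 3, we assemble the matrix.

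	\underline{\textsc{Part 1}:} Consider $p$ bins with capacities $a_1,\ldots,a_p$. Take the absolute values of the negative entries in non-decreasing order, and put each into any bin that still has room for it. Stop when all have been placed, or at the first one, $\beta$ say, that fits nowhere.

	Let $t_i$ be the total placed in bin $i$, and put $r_i:=a_i-t_i$ and $R:=\sum_ir_i$. Choose a probability vector $\pi$ with $r_i=R\pi_i$. Let $b:=(b_1,\ldots,b_{k_0})$ list the absolute values that were not placed. Then
	\begin{equation}\label{eq:Trace}
		s(\sigma)=\Gamma+R-s(b).
	\end{equation}
	If $k_0\geq1$, then $r_i<\beta\leq b_j\leq1$ for all $i$ and $j$.

	\underline{\textsc{Part 2}:} We claim that there is a $(b',\omega,\gamma)$-code, with $0\leq b'\leq b$ and $\gamma\leq s(b')$, for which the numbers
	\[
		\Delta_i:=\big(r_i-(s(b')-\gamma)\omega_i\big)_+
	\]
	satisfy $\sum_i\Delta_i\leq s(\sigma)$. Fix an integer $L$, depending only on $C_0$, such that $G(p,Lp)\leq(L-1)p$ for all $p\geq2$. Choose $C$ so that $C_0((L+1)p)^{1/3}\log^3((L+1)p)\leq Cp^{1/3}\log^3p$ for all $p\geq2$.

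	\underline{\emph{Case 1:}} $k_0=0$. The trivial code gives $\sum_i\Delta_i=R\leq s(\sigma)$.

	\underline{\emph{Case 2:}} $1\leq k_0<Lp$. By (\ref{eq:Gap}) and the choice of $C$, we have $G(p,k_0)\leq\Gamma$. Apply Proposition \ref{prop:Codes} to $b$ and $\pi$. By (\ref{eq:Supply}) and (\ref{eq:Trace}), $\Delta_i\leq(R-s(b)+\Gamma)_+\pi_i=s(\sigma)\pi_i$.

	\underline{\emph{Case 3:}} $k_0\geq Lp$. Apply Proposition \ref{prop:Codes} to a list of $Lp$ ones and to $\pi$. Multiply the code by $\sqrt\beta$ and append $k_0-Lp$ zero coordinates. Then $b'\leq b$, and $(s(b')-\gamma)\omega_i\geq\beta p\pi_i\geq R\pi_i=r_i$. Hence every $\Delta_i$ is zero.

	\underline{\textsc{Part 3}:} Apply Lemma \ref{lem:Matrix} to this code with $c_i:=t_i+\Delta_i$. Since $(s(b')-\gamma)\omega_i+c_i\geq a_i$, we obtain a nonnegative symmetric matrix with diagonal $(c_1,\ldots,c_p,0,\ldots,0)$, whose spectrum dominates
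	\[
		(a_1,\ldots,a_p,0,\ldots,0,-b_1,\ldots,-b_{k_0}).
	\]
	We may assume that this list has at least $n$ zeros. The list formed by $c_i$ and the negative entries assigned to bin $i$ has sum $\Delta_i\geq0$. By Theorem \ref{thm:Fiedler}, it is symmetrically realisable, with Perron eigenvalue $c_i$. Now use Lemma \ref{lem:Glue} once for each $i$. The result is a nonnegative symmetric matrix with trace $\sum_i\Delta_i\leq s(\sigma)$, whose spectrum dominates $(\lambda_2,\lambda_2,\lambda_3,\ldots,\lambda_n)$ with zeros appended. Lemma \ref{lem:Dominate} completes the proof.
\end{proof}

To show that (\ref{eq:Gap}) cannot be weakened by more than its logarithmic factors, we need a necessary condition which is insensitive to zeros. The argument in the next lemma is not new: it is a form of the one used by Buhai, Hua, Steurer and V\'ari-Kakas \cite[Section 4]{BHSV}, following Barak, Raghavendra and Steurer \cite{BRS}. See \cite{DHLZ} for related inequalities.

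\begin{lem}\label{lem:Necessary}
	If $\alpha_1\geq\cdots\geq\alpha_N$ are the eigenvalues of a nonnegative symmetric matrix $A=(a_{ij})$ and $1\leq m\leq N$, then
	\[
		(\alpha_{N-m+1}+\cdots+\alpha_N)^2\leq m\,\alpha_1(\alpha_1+\cdots+\alpha_m).
	\]
\end{lem}
\begin{proof}
	Let the columns of $U$ be orthonormal eigenvectors for the $m$ smallest eigenvalues, and let $y_1^T,\ldots,y_N^T$ be the rows of $U$. Put $g_i:=\|y_i\|$ and $Z_i:=y_iy_i^T/g_i$, with $Z_i:=0$ if $y_i=0$. Let $X$ be the Gram matrix of the $Z_i$ in the trace inner product. Then $\tr X=\sum_ig_i^2=m$. For every $m\times m$ matrix $Z$,
	\[
		\sum_i\langle Z_i,Z\rangle^2\leq\sum_i\|Zy_i\|^2=\|Z\|_F^2,
	\]
	so the eigenvalues of $X$ lie in $[0,1]$. Hence $\tr AX\leq\alpha_1+\cdots+\alpha_m$. Since $\langle y_i,y_j\rangle^2=g_ig_jX_{ij}$ and $a_{ij}\geq0$, the Cauchy--Schwarz inequality gives
	\[
		(\tr U^TAU)^2=\Big(\sum_{i,j}a_{ij}\langle y_i,y_j\rangle\Big)^2\leq\Big(\sum_{i,j}a_{ij}g_ig_j\Big)\tr AX\leq m\alpha_1\tr AX.\qedhere
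	\]
\end{proof}

\begin{thm}\label{thm:Optimal}
	Let $t\geq2$, $p>t^3$ and $k\geq t^2$ be integers. Then there is a list $\sigma$ with $p$ positive and $k$ negative entries, such that $s(\sigma)>0$ and $\lambda_1-\lambda_2\geq\frac t3|\lambda_n|$, but $\sigma$ is not symmetrically realisable with zeros.
\end{thm}
\begin{proof}
	Let $\sigma$ consist of $3t/5$, $p-1$ copies of $t^2/(p-1)$, $k-t^2$ copies of $-1/k$ and $t^2$ copies of $-1$. Then $s(\sigma)>3t/5-1>0$. Also $\lambda_2\leq1/t$, so $\lambda_1-\lambda_2\geq t/3$. If $\sigma$ were symmetrically realisable with zeros, then Lemma \ref{lem:Necessary} with $m=t^2$ would give
	\[
		t^4\leq t^2\cdot\frac{3t}5\left(\frac{3t}5+t\right)=\frac{24}{25}t^4.\qedhere
	\]
\end{proof}

\begin{rem}
	For $t\geq5$, this list has $\lambda_1>|\lambda_n|$ and all its power sums are positive. By \cite{BH}, it is the nonzero spectrum of a nonnegative matrix. The obstruction in Theorem \ref{thm:Optimal} is therefore specific to symmetric matrices.
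\end{rem}

\section{Realisation without additional zeros}\label{sec:NoZeros}

In this section, we prove:

\begin{thm}\label{thm:NoZeros}
	Let $\sigma:=(\lambda_1,\ldots,\lambda_n)$ be non-increasing, $n\geq2$, and put $\mu:=\max_{i\geq2}|\lambda_i|$.
	\begin{enumerate}[\upshape(i)]
		\item There is an absolute constant $C$ such that, if $\lambda_1\geq C\sqrt n\,\mu$, then $\sigma$ is symmetrically realisable if and only if $s(\sigma)\geq0$.
		\item For every $\epsilon\in(0,1)$, there is a constant $C_\epsilon$ such that, if
		\[
			\lambda_2+\cdots+\lambda_n\geq\epsilon n\mu\qquad\text{and}\qquad\lambda_1\geq C_\epsilon n^{1/3}\mu,
		\]
		then $\sigma$ is symmetrically realisable.
	\end{enumerate}
\end{thm}

The lists of Example \ref{ex:Running} satisfy the first hypothesis of (ii) for every $\epsilon\leq1/6$. For such $\epsilon$, the order $n^{1/3}$ is therefore optimal. In both parts, we may assume that $\mu=1$.

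\subsection{Circulant matrices}

For (i), we order the Fourier basis in a way that works for all sorted lists at once. The tool is Spencer's discrepancy theorem.

\begin{thm}{\bf\cite{Spencer}}\label{thm:Spencer}
	There is an absolute constant $K$ such that, for all $m\leq N$ and $v_1,\ldots,v_m\in[-1,1]^N$, some choice of signs gives $\|\sum_j\pm v_j\|_\infty\leq K\sqrt{m\log(2N/m)}$.
\end{thm}

We need the following standard consequence.

\begin{lem}\label{lem:Order}
	If $m\leq N/2$, then any $v_1,\ldots,v_m\in[-1,1]^N$ can be ordered so that every initial sum has maximum norm at most $\|\sum_jv_j\|_\infty+K'\sqrt N$, where $K'$ is absolute.
\end{lem}
\begin{proof}
	After adding zero vectors, we have $2^r\leq N$ vectors. Write $\Sigma(S)$ for the sum of a set $S$ of them. If $|S|=2^j$, pair off its members and apply Theorem \ref{thm:Spencer} to half the difference of each pair. This splits $S$ into halves $S'$ and $S''$, each with a sum within
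	\[
		e_j:=K\sqrt{2^{j-1}\log(2N/2^{j-1})}
	\]
	of $\frac12\Sigma(S)$. Order $S'$ and $S''$ recursively, and put $S'$ first. By induction, every initial segment $I$ of $S$ satisfies $\|\Sigma(I)-\frac{|I|}{|S|}\Sigma(S)\|_\infty\leq e_1+\cdots+e_j$. Finally, $e_1+\cdots+e_r=O(\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NoZeros}(i)]
	Let $s(\sigma)\geq0$ and $m:=\lfloor(n-1)/2\rfloor$. For $1\leq t\leq n-1$, we have $|\sum_{j=1}^m\cos(2\pi jt/n)|\leq1$. By Lemma \ref{lem:Order} with $N=n$, there is an ordering $j_1,\ldots,j_m$ of $1,\ldots,m$ such that
	\[
		\Big|\sum_{i=1}^l\cos(2\pi j_it/n)\Big|\leq1+K'\sqrt n:\quad1\leq l\leq m,\ \ 1\leq t\leq n-1.
	\]
	Put $\rho:=\lambda_1-\sum_{i=1}^m(\lambda_{2i}-\lambda_{2i+1})\geq\lambda_1-2$. Let $A$ be the symmetric circulant with first row $(a_0,\ldots,a_{n-1})$, where
	\[
		na_t:=\rho+2\sum_{i=1}^m\lambda_{2i}\cos(2\pi j_it/n)+(-1)^t\lambda_n
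	\]
	and the last term is omitted if $n$ is odd. Its eigenvalues are $\rho$, each of $\lambda_2,\lambda_4,\ldots,\lambda_{2m}$ twice and, if $n$ is even, $\lambda_n$. Thus $\tr A=na_0=s(\sigma)\geq0$. For $t\neq0$, summation by parts gives $na_t\geq\lambda_1-3-6(1+K'\sqrt n)$. If $C$ is large enough, then $A$ is nonnegative and $\rho\geq1$, so Lemma \ref{lem:Dominate} applies.
\end{proof}

\subsection{Removing signs}

For (ii), we first realise most of $\sigma$ by many small symmetric matrices whose off-diagonal entries may be negative. We then remove all the negative entries together, at a cost of order $n^{1/3}$. This rests on the next lemma.

\begin{lem}\label{lem:Signs}
	Let $q\geq2^L$, and let signs $\xi_{ij}=\xi_{ji}$ be given for distinct $i,j\in\{1,\ldots,L\}$. Then there are real orthogonal matrices $O_1,\ldots,O_L$ of order $q^3$ such that, for $i\neq j$, every entry of $\xi_{ij}O_iO_j^T$ is at least $-2q^{-2}$.
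\end{lem}
\begin{proof}
	For $\kappa,\nu\in\F$, define $\chi_{\kappa,\nu}:\F^3\to\{\pm1\}$ by
	\[
		\chi_{\kappa,\nu}(x,y,c):=\psi\!\left(\frac{\kappa xy}{c^2}+\frac{\nu x+\kappa^2y}{c}\right)\quad(c\neq0),\qquad\chi_{\kappa,\nu}(x,y,0):=\chi_{\kappa,\nu}(x,y,1).
	\]
	Let $O_{\kappa,\nu}$ be the convolution operator on $\F^3$ with Fourier multiplier $\chi_{\kappa,\nu}$. It is symmetric and orthogonal, and $O_{\kappa,\nu}O_{\kappa',\nu'}=O_{\kappa+\kappa',\nu+\nu'}$. Its entries have the form
	\[
		q^{-3}\sum_{c\in\F}\psi(cz)S(c),\qquad S(c):=\sum_{x,y}\chi_{\kappa,\nu}(x,y,c)\psi(ux+vy),
	\]
	where $(u,v,z)\in\F^3$. Let $\kappa\neq0$. Summing first over $y$ gives $\sum_{x,y}\psi(\kappa xy+\alpha x+\beta y)=q\psi(\alpha\beta/\kappa)$. For $c\neq0$, we replace $(x,y)$ by $(cx,cy)$ and obtain
	\[
		S(c)=q\,\psi\!\left(\frac{(\nu+cu)(\kappa^2+cv)}{\kappa}\right)=q\,\psi(\nu\kappa)\,\phi(c).
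	\]
	Here $\phi$ is an additive character of $\F$, because $c\mapsto c^2$ is additive. Hence $\sum_{c\neq0}\psi(cz)\phi(c)\geq-1$. Since $|S(0)|=q$, every entry of $\psi(\nu\kappa)O_{\kappa,\nu}$ is at least $-2q^{-2}$.

	Choose $\kappa_1,\ldots,\kappa_L$ linearly independent over $\F_2$. Choose $\nu_i$ so that $\psi(\nu_i\kappa_j)$ is $\xi_{ij}$ for $j>i$ and is $1$ for $j\leq i$. Then $\psi((\nu_i+\nu_j)(\kappa_i+\kappa_j))=\xi_{ij}$ for $i\neq j$, and we may take $O_i:=O_{\kappa_i,\nu_i}$.
\end{proof}

\begin{lem}\label{lem:Blocks}
	Let $q\geq2^L$, and let $M^{(1)},\ldots,M^{(q^3)}$ be real symmetric $L\times L$ matrices with nonnegative diagonals and eigenvalues in $[-1,1]$. Suppose that they agree outside the first row and column, and that their first rows lie in a common closed orthant. Then there is a nonnegative symmetric matrix with trace $\sum_l\tr M^{(l)}+2Lq$, whose spectrum dominates the union of their spectra.
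\end{lem}
\begin{proof}
	Choose signs $\xi_{ij}=\xi_{ji}$ with $\xi_{ij}M^{(l)}_{ij}\geq0$ for all $l$, and take the $O_i$ from Lemma \ref{lem:Signs}. The direct sum of the $M^{(l)}$ is permutation similar to the block matrix $(D_{ij})$, where $D_{ij}:=\diag(M^{(1)}_{ij},\ldots,M^{(q^3)}_{ij})$. For $i,j\geq2$, $D_{ij}$ is a scalar matrix.

	Conjugate by $I\oplus O_2O_1^T\oplus\cdots\oplus O_LO_1^T$. The diagonal blocks are unchanged and, for $i<j$, block $(i,j)$ becomes $D_{ij}O_iO_j^T$. The diagonal entries of $\xi_{ij}D_{ij}$ lie in $[0,1]$, so every entry of the new matrix is at least $-2q^{-2}$. Add $2q^{-2}$ to every entry. This adds a positive semidefinite matrix with trace $2Lq$.
\end{proof}

We also use two classical facts \cite[Section 4.3]{HJ}. Every real symmetric matrix is orthogonally similar to one with constant diagonal. If $M_0$ is symmetric with eigenvalues $\theta_1,\ldots,\theta_{L-1}$ and $\tau_1\geq\theta_1\geq\tau_2\geq\cdots\geq\theta_{L-1}\geq\tau_L$, then $M_0$ can be bordered by one row and column to give a real symmetric matrix with spectrum $(\tau_1,\ldots,\tau_L)$.

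\begin{proof}[Proof of Theorem \ref{thm:NoZeros}(ii)]
	Put $\eta:=\epsilon/8$ and $L:=\lceil16/\epsilon\rceil$. We repeatedly remove entries from $(\lambda_2,\ldots,\lambda_n)$, in sublists of length $L$ and sum at most $\epsilon L/2$. The remaining entries therefore always have sum at least $\epsilon n/2$, and at least $\epsilon n/4$ of them are $\epsilon/4$ or more.

	Suppose that $k'$ negative entries remain. By the pigeonhole principle, there are $a\in[\epsilon/4,1]$ and $b\in[0,1]$ such that $[a,a+\eta]$ contains at least $c_\epsilon k'$ remaining entries and $[-b-\eta,-b]$ contains at least $c_\epsilon k'$ remaining negative entries. Here $c_\epsilon>0$ depends only on $\epsilon$. Let $q\geq2^L$ be the largest power of $2$ with $L2^Lq^3\leq c_\epsilon k'$. If there is no such $q$, we stop; in that case, $k'$ is bounded in terms of $\epsilon$.

	Let $i$ be the least positive integer with
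	\begin{equation}\label{eq:ChoiceOfi}
		(i-1)a\geq(L-i)(b+\eta).
	\end{equation}
	Then $i\geq2$, and $i\leq L-1$ because $(L-2)a\geq7/2$. With $N:=2^Lq^3$, take $iN$ entries from the positive interval and $(L-i)N$ negative entries from the other. Sort them in non-increasing order and cut them into $L$ blocks of length $N$. Let $\tau_{t,l}$ be the $l$th entry of block $t$, and put
	\[
		\tau^{(l)}:=(\tau_{1,l},\ldots,\tau_{L,l}),\qquad\theta_t:=\tau_{t+1,1}\quad(1\leq t\leq L-1).
	\]
	Since (\ref{eq:ChoiceOfi}) fails for $i-1$,
	\[
		s(\tau^{(l)})\leq i(a+\eta)-(L-i)b\leq2a+b+(L+1)\eta\leq4+L\eta\leq\epsilon L/2.
	\]

	By (\ref{eq:ChoiceOfi}), $\sum_t\theta_t\geq0$. Hence there is a symmetric matrix $M_0$ with eigenvalues $\theta_1,\ldots,\theta_{L-1}$ and nonnegative diagonal. The $\theta_t$ interlace every $\tau^{(l)}$, so we can add a first row and column to $M_0$ to obtain a symmetric matrix $M^{(l)}$ with spectrum $\tau^{(l)}$. Comparing traces, its $(1,1)$ entry is
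	\[
		\tau_{1,l}-\sum_{t=2}^L(\tau_{t,1}-\tau_{t,l})\geq a-2\eta\geq0,
	\]
	since the widths of the blocks add up to at most $2\eta$. Among the $N$ matrices $M^{(l)}$, some $q^3$ have their first rows in a common closed orthant. Apply Lemma \ref{lem:Blocks} to these, and remove their spectra from the list. This completes one step.

	A step removes at least $q^3$ negative entries. By the maximality of $q$, this is a proportion of $k'$ which is bounded below in terms of $\epsilon$. Hence $k'$ decreases geometrically and, as $q^3\leq k'$, the quantities $2Lq$ from all the steps add up to $O_\epsilon(n^{1/3})$.

	Let $A$ be the direct sum of the matrices obtained in all the steps, the $1\times1$ matrix $(1)$, and a $1\times1$ matrix $(\lambda_+)$ for each entry $\lambda$ that remains at the end. Then $A$ is nonnegative and symmetric of order $n$, its spectrum dominates $(\lambda_2,\lambda_2,\lambda_3,\ldots,\lambda_n)$, and
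	\[
		\tr A\leq\lambda_2+\cdots+\lambda_n+C_\epsilon n^{1/3}\leq s(\sigma)
	\]
	for a suitable $C_\epsilon$. Now apply Lemma \ref{lem:Dominate}.
\end{proof}

\section{Comparison to the literature}\label{sec:Literature}

Following \cite{BMS}, a list is \emph{C-realisable} if it can be built from copies of $(0)$ by taking unions, by increasing the Perron eigenvalue $\rho$, and by replacing $(\rho,\lambda)$ with $(\rho+\delta,\lambda\pm\delta)$, where $\lambda$ is another entry and $\delta\geq0$. Ellard and \v{S}migoc \cite[Theorem 4.1 and Section 5]{ES} proved that these lists form their set $\mathcal{H}_n$. They showed that $\mathcal{H}_n$ consists of the unions of Soules lists, that it is described by Soto's criteria $\mathbb{S}_p$, and that it contains the lists given by the conditions of Suleimanova, Perfect, Ciarlet, Kellogg, Salzmann, Fiedler and Borobia. One observation therefore compares our results with all of these.

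\begin{obv}\label{obv:Classical}
	Let $t\geq0$ and $\varphi(x):=\operatorname{sgn}(x)(|x|-t)_+$. If $\sigma\in\mathcal{H}_n$, then $\sum_i\varphi(\lambda_i)\geq0$.
\end{obv}
\begin{proof}
	The sum is additive under unions, and $\varphi$ is non-decreasing. So we need only show that $\varphi(\rho+\delta)+\varphi(\lambda-\delta)$ is non-decreasing in $\delta\geq0$ when $|\lambda|\leq\rho$. This holds because $|\lambda-\delta|\leq\rho+\delta$ and the slope of $\varphi$ at $x$ is non-decreasing in $|x|$.
\end{proof}

\begin{ex}
	Take $t=\frac12$. The list $\sigma_k(\rho)$ of Example \ref{ex:Running} satisfies none of the conditions above unless $\rho\geq(k+1)/2>n/10$, and appending zeros does not help. By Example \ref{ex:Running} and Theorem \ref{thm:NoZeros}(ii), the least $\rho$ for which $\sigma_k(\rho)$ is symmetrically realisable has order exactly $n^{1/3}$.
\end{ex}

Realisable lists outside $\mathcal{H}_n$ have been studied mostly for small $n$. For $n=5$, see \cite{Spector,LoewySpector,JKS}, and for the effect of appending zeros, see \cite{JLL,LS}. We know of no earlier criterion that guarantees symmetric realisability, for arbitrary signs and with or without zeros, under a gap of order $o(n)$.

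The exponent $1/3$ and the algebra behind it are familiar in combinatorics. The exponent occurs in Alon's triangle-free graphs \cite{Alon}, and in the codes just beyond the Plotkin range constructed by Sidelnikov \cite{Sidelnikov} and shown to lie at the threshold by Balla \cite{Balla}. When $b$ is constant, the vectors in Lemma \ref{lem:Algebraic} are a variant of the Kasami and Sidelnikov codes \cite{Kasami,Sidelnikov}, and the sums in Lemma \ref{lem:Sums} are those behind Denniston's maximal arcs \cite{Denniston}. These constructions give particular spectra with few distinct eigenvalues. What is new here is that the spectrum is prescribed arbitrarily, which is achieved through Lemmas \ref{lem:Matrix}, \ref{lem:Admissible}, \ref{lem:Weights} and \ref{lem:Blocks}.

Two questions remain open. First, we do not know whether the factor $\log^3p$ in Theorem \ref{thm:Main} can be removed. Second, let $g_n$ be the least number such that every list of length $n$ with $s(\sigma)\geq0$ and $\lambda_1\geq g_n\max_{i\geq2}|\lambda_i|$ is symmetrically realisable, with no zeros appended. Our results give only
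\[
	cn^{1/3}\leq g_n\leq Cn^{1/2}
\]
for positive constants $c$ and $C$. Theorems \ref{thm:Main} and \ref{thm:NoZeros}(ii) show that the exponent $1/3$ is correct if we allow either additional zeros or a trace of order $n$. We have not been able to dispense with both.

\end{document}
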